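\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent\emph{Proof: }}{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Gossip and Distributed Kalman Filtering: Centralized Accuracy at the Speed of a Rumor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a subpolynomial factor, how far a distributed Kalman filter with short messages must lag behind the centralized filter in a gossip network. Links are active independently with arbitrary known probabilities, and sensing and communication share one time scale. Let $T$ be the time a single rumor needs to spread among the $N$ sensors. We show that: 1) for every detectable and stabilizable plant, there is a filter whose conditional error covariance at every sensor is, with high probability, within a factor $1+\varepsilon$ of that of the centralized filter delayed by $T\,(NT)^{o(1)}$ slots; and 2) no algorithm, whatever its message size, can guarantee a delay below $T-1$. A message of the filter consists of $2M^2$ real numbers, where $M$ is the state dimension, and a header of polylogarithmic length. Thus the achievable delay is governed by the rumor spreading time, which can be exponentially smaller than the mixing time. The main tool is a protocol that adds vectors held by all the sensors, counting each almost exactly once, without acknowledgments and nearly as fast as one rumor spreads. We obtain it by pruning a branching process of labeled particles.
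\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

This paper presents the branching gossip Kalman filter (BGKF), a distributed estimator for networks whose links appear at random. Each sensor sends one short message per sampling period. Every sensor nevertheless recovers the accuracy of the centralized Kalman filter, with a delay close to the smallest that the network permits.

Kar and Moura \cite{KM} introduced the gossip interactive Kalman filter (GIKF), in which neighbors that meet swap their filter states. They proved that its error covariance is stochastically bounded and converges in distribution under a weak detectability condition. They also raised the question of how much information flow a network must support, and measured this flow by the mixing of a random walk. Their result concerns stability, and it leaves accuracy open. A GIKF state absorbs one measurement per slot while the centralized filter absorbs $N$, and it learns of a given sensor only when its random walk happens to visit that sensor. The variant in \cite{Li} approaches centralized accuracy by adding rounds of measurement dissemination between samples.

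There is an obvious limit to what any algorithm can do. A measurement cannot travel faster than a rumor that is copied over every active link. If $T$ is the spreading time of such a rumor, some sensor typically knows nothing of the last $T$ measurements of some other sensor. Flooding all measurements attains a delay close to $T$, but needs messages that grow linearly in $N$. With limited bandwidth, the flooding estimate cannot in general be reproduced exactly \cite{CS}. The question is whether short messages can come close to it on every network.

The difficulty is to add up $N$ noisy terms quickly without counting some of them many times. Earlier work falls into three groups.

\emph{Consensus methods} \cite{OS,Carli,BC} rely on local averaging. Gossip averaging takes a time proportional to the inverse spectral gap \cite{Boyd}. Accelerated versions \cite{HBM,Even} at best replace this quantity by roughly its square root. Both can be polynomial in $N$ when $T$ is logarithmic.

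\emph{Duplicate-insensitive methods} do run in the spreading time. The algorithm of Mosk-Aoyama and Shah \cite{MS} estimates a sum of positive terms to relative accuracy $k^{-1/2}$ from $k$ floods. However, the benefit of fusing $N$ sensors appears only at relative accuracy $N^{-1/2}$, so filtering needs $k$ of order $N$. Network coding of all the measurements \cite{Hae} also costs order $N$.

\emph{Structural methods} exploit a geometric embedding \cite{Ben}, a spectral dimension \cite{BBG}, a single sparse cut \cite{Nar}, or a fixed graph, for which gains can be optimized offline \cite{Rego}. With reliable links one can simply add along a spanning tree. In a general gossip network no fixed tree is useful, since each link may be active only once in $N$ slots. For the same reason, a transmission cannot be acknowledged along its route.

We show that the delay $T$ can be attained up to a subpolynomial factor on every network with independent links. To our knowledge, no earlier method with short messages achieves this.

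The proof lets the data spread as particles of a branching process, and prunes the process by rules computed offline. Several ingredients have known sources. Collected particles are weighted by inverse expected counts, as in Horvitz--Thompson estimation \cite{HT}. Collection points are opened greedily, as in primal--dual facility location \cite{JV}. The moment bound is a tree-graph inequality \cite{AN}. Replacing many likely extensions of a label by their common core, and bounding label lengths by random thinning, are inspired by work on sunflowers and thresholds \cite{ALWZ,FKNP}. A decomposition of the steady-state Kalman filter into local filters is used in \cite{Yan}.

Subsection~\ref{notation} collects notation and two standard results. Section~\ref{setup} gives the model, the filter, and an informal description of the particles. Section~\ref{main} states and discusses the main results. Section~\ref{aux} constructs the auxiliary branching process, and Section~\ref{prop} analyzes it. Section~\ref{proofs} proves the main results, and Section~\ref{concl} concludes. A moment lemma is proved in the Appendix.

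\subsection{Notation and Preliminaries}
\label{notation}

For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite. The pseudoinverse of $X$ is $X^{+}$, its transpose is $X^\top$, and $\mathbb I$ denotes an indicator.

\textbf{Bernstein's inequality} \cite[Cor.~2.11]{BLM}. Let $X_1,\dots,X_r$ be i.i.d.\ and nonnegative with mean $1$. Suppose that $\E X_1^k\le k!\,b^k$ for all $k\geq 2$, where $b\ge1$. Then, for $0<\eta\le1$,
\begin{equation}
\label{bern}
\Prb\Big(\Big|\frac1r\sum_{i=1}^r X_i-1\Big|>\eta\Big)\le 2\exp\Big(-\frac{r\eta^2}{6b^2}\Big).
\end{equation}

\textbf{Steady-state Kalman filter} \cite[Ch.~4]{AM}. Let $\mathcal Q,J\succeq0$, with $(\F,\mathcal Q^{1/2})$ stabilizable and $(\F,J^{1/2})$ detectable. The recursion $P\mapsto \F(I+PJ)^{-1}P\F^\top+\mathcal Q$ converges from every $P\succeq 0$ to a unique fixed point $\overline P\succeq0$. With
\[
\Gamma=\F(I+\overline PJ)^{-1}\overline P,\qquad G=\F-\Gamma J,
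\]
the matrix $G$ has spectral radius less than one, and
\begin{equation}
\label{lyap}
\overline P=G\overline PG^\top+\mathcal Q+\Gamma J\Gamma^\top .
\end{equation}

\section{Branching Gossip Kalman Filter (BGKF)}
\label{setup}

\subsection{Problem setup}

\textbf{Signal/Observation Model.} The sensors form a set $V=\{1,\dots,N\}$ with $N\ge2$. The state $\mathbf x_t\in\mathbb R^M$ and the measurement of sensor $u$ satisfy
\[
\mathbf x_{t+1}=\F\mathbf x_t+\mathbf w_t,\qquad \mathbf y^u_t=\mathcal C_u\mathbf x_t+\mathbf v^u_t .
\]
The vectors $\mathbf x_0$, $\mathbf w_t$, $\mathbf v^u_t$ are independent, centered and Gaussian, with covariances $P_0$, $\mathcal Q$ and $\mathcal R_u$. Each $\mathcal R_u$ is positive definite, and $\mathcal C_u=0$ is allowed. Put
\[
J_u=\mathcal C_u^\top\mathcal R_u^{-1}\mathcal C_u,\qquad J=\sum_uJ_u,\qquad \mathbf z^u_t=\mathcal C_u^\top\mathcal R_u^{-1}\mathbf y^u_t .
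\]
Thus $\mathbf z^u_t$ equals $J_u\mathbf x_t$ plus a noise of covariance $J_u$.

\textbf{Assumption S.1}: $(\F,\mathcal Q^{1/2})$ is stabilizable.

\textbf{Assumption D.1}: $(\F,J^{1/2})$ is detectable.

These are the usual conditions for the centralized filter. If that filter receives all measurements with a delay of $d$ slots, its steady-state prediction error covariance is
\begin{equation}
\label{bench}
\overline P_d=\F^d\,\overline P\,(\F^d)^\top+\sum_{j<d}\F^j\mathcal Q(\F^j)^\top .
\end{equation}
Since $\overline P\preceq\overline P_1$, the sequence $\overline P_d$ is nondecreasing.

\textbf{Communication Model.} In slot $t$, each sensor takes its measurement and broadcasts one packet. The packet of $u$ is heard by $v$ if the link $(u,v)$ is active, which has probability $p_{uv}$. The sender need not learn who heard it. The link process is independent of the signal and the noises. Sensors share a clock, and the probabilities $p_{uv}$ are known at design time.

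\textbf{Assumption C.1}: The link states are i.i.d.\ over slots, and are independent across unordered pairs $\{u,v\}$. The two directions of one pair may be dependent.

This includes directed erasure networks. It also includes asynchronous pairwise gossip driven by independent Poisson clocks \cite{Boyd}, where a link is active in a slot if its clock rings during that slot.

A \emph{rumor} starts at one node. In each slot it passes over every active link from a node that knew it at the start of the slot.

\textbf{Assumption C.2}: The graph $\{(u,v):p_{uv}>0\}$ is strongly connected.

The \emph{spreading time} $T$ is the least integer such that, for all $u$ and $v$, a rumor started at $u$ reaches $v$ within $T$ slots with probability at least $1/2$. It is finite by C.2.

The estimate $\widehat{\mathbf x}^v_t$ of sensor $v$ is computed at the start of slot $t$. We write $\widehat P^v_t$ for the second moment matrix of $\mathbf x_t-\widehat{\mathbf x}^v_t$, conditional on the link process.

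\begin{definition}
\label{defagg}
An \emph{$(\varepsilon,\delta)$-aggregation protocol} of duration $D$ starts with a vector $\xi_u\in\mathbb R^m$ at each node $u$. Each packet holds one vector of $\mathbb R^m$, the payload, and a header. After $D$ slots, each node outputs either nothing or
\[
\sum_{u\in V}Z_u\xi_u ,
\]
where the weights $Z_u\ge0$ depend only on the link states in those slots. With probability at least $1-\delta$, all nodes produce an output and $|Z_u-1|\le\varepsilon$ for every $u$.
\end{definition}

\textbf{Algorithm BGKF.} Let $g(j)\in\mathbb R^M$ list the coefficients of the remainder of $\lambda^j$ modulo the characteristic polynomial of $G$. Then $G^j=\sum_{i=0}^{M-1}g_i(j)G^i$, and $g(j+1)=\mathcal K g(j)$ for a companion matrix $\mathcal K$. Sensor $u$ maintains the $M\times M$ matrix
\begin{equation}
\label{local}
S^u_t=\sum_{j=0}^{t-1}\mathbf z^u_{t-1-j}\,g(j)^\top
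\end{equation}
through the recursion $S^u_{t+1}=S^u_t\mathcal K^\top+\mathbf z^u_tg(0)^\top$.

Fix an $(\varepsilon/3,\delta)$-aggregation protocol of duration $D$. At each multiple $t_0$ of $D$, the network executes it on the inputs $(S^u_{t_0},J_u)$. A sensor that obtains an output $(\widetilde S,\widetilde J)$ \emph{accepts} it if
\begin{equation}
\label{accept}
(1-\varepsilon/3)J\preceq\widetilde J\preceq(1+\varepsilon/3)J .
\end{equation}
It then computes, from the columns $\widetilde S_0,\dots,\widetilde S_{M-1}$ of $\widetilde S$,
\begin{equation}
\label{fuse}
\check{\mathbf x}_{t_0}=\sum_{i=0}^{M-1}G^i\,\Gamma J\widetilde J^{+}\widetilde S_i .
\end{equation}
Its estimate is $\widehat{\mathbf x}^v_t=\F^{t-t_0}\check{\mathbf x}_{t_0}$, where $t_0$ refers to the last execution it accepted. Before the first acceptance it uses $t_0=0$ and $\check{\mathbf x}_0=0$.

\subsection{A Branching Particle Representation}

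It remains to build a fast aggregation protocol. The protocol works in stages. In each stage the current values sit at a set of \emph{terminals}, and they are moved to at most half as many new terminals.

Each terminal releases a particle carrying its value. Particles are copied over active links, as in a flood. Each has a \emph{label} listing the link activations on which its existence depends. Different particles at a node are sent in different slots, so their offspring are independent. The particles therefore form a branching process whose expected counts can be computed offline. Three rules prune this process.

\emph{Promotion.} Suppose the descendants of a particle are almost certain to reach a node $v$. Their arrival then does not depend on any particular activation. Node $v$ gives them the ancestor's label and keeps one copy. This keeps labels short even along very long routes.

\emph{Collection.} A node that is expected to hold many particles absorbs them and becomes a terminal of the next stage. This prevents congestion.

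\emph{Retirement.} A family of particles stops spreading once its expected number of collected members reaches one. This prevents a rare event from causing one value to be counted very many times.

The number of collected particles of a terminal is random, but its mean is known. Dividing by the mean gives an unbiased weight, and repetition brings that weight close to one.

\section{Main Results}
\label{main}

Throughout, $\varepsilon\in(0,1]$, $\delta\in(0,1/2]$, and
\[
\nu=\max\Big\{\frac{NT}{\varepsilon\delta},\,\nu_0\Big\},
\]
where $\nu_0$ is a sufficiently large absolute constant. The first result concerns only the network.

\begin{theorem}
\label{thm1}
Under C.1 and C.2, there is an $(\varepsilon,\delta)$-aggregation protocol with headers of $O(\ln^{3/2}\nu)$ bits and duration
\begin{equation}
\label{dur}
D\le \frac{T}{\varepsilon^{2}}\,\exp\big(C\sqrt{\ln\nu\,\ln\ln\nu}\,\big),
\end{equation}
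where $C$ is an absolute constant.
\end{theorem}

The guarantee holds for each weight separately. This is what distinguishes it from sampling and sketching, which approximate a sum while ignoring most of its terms. With weights within $\varepsilon$ of one, independent noises average out almost as well as in the exact sum. The second result turns this into a statement about filtering.

\begin{theorem}
\label{thm2}
Assume C.1, C.2, S.1 and D.1, and run the BGKF with the protocol of Theorem~\ref{thm1}. Its payloads have $2M^2$ real entries, and its duration $D$ satisfies \eqref{dur}, with a larger absolute constant.
\begin{itemize}
\item[{[i]}] There are deterministic numbers $\rho_t\to0$ such that, for every $t\ge D$,
\[
\Prb\Big(\widehat P^v_t\preceq(1+\varepsilon)\,\overline P_{2D}+\rho_tI\ \text{ for all }v\in V\Big)\ge1-\delta .
\]
\item[{[ii]}] The error covariance is stochastically bounded at each sensor $v$:
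\[
\lim_{x\to\infty}\ \sup_t\ \Prb\big(\|\widehat P^v_t\|>x\big)=0 .
\]
\item[{[iii]}] Conversely, every network has nodes $u$ and $v$ with the following property. If $u$ is the only node with $\mathcal C_u\neq0$, there are deterministic $\rho'_t\to0$ such that every algorithm, with messages of any size, satisfies
\[
\Prb\Big(\widehat P^v_t\succeq\overline P_{T-1}-\rho'_tI\Big)>1/2\qquad\text{for all }t\ge T .
\]
\end{itemize}
\end{theorem}

For fixed $\varepsilon$ and $\delta$, parts [i] and [iii] place the best delay that can be guaranteed over all sensor placements between $T-1$ and $T\,(NT)^{o(1)}$. The delay does not depend on the plant or on the sensors. It involves no spectral gap, conductance or degree.

To compare the time scales, take two cliques of $N/2$ nodes. Let $p_{uv}=1/N$ inside each clique, and join them by one link of probability $1/2$. Then $T=O(\ln N)$, so the BGKF has delay $N^{o(1)}$. The spectral gap of the mean Laplacian is at most $2/N$. Hence gossip averaging needs order $N$ slots, and the accelerated guarantee of \cite{Even} is of order at least $\sqrt N$. This particular network can be treated by a special-purpose method such as \cite{Nar}. Theorem~\ref{thm1} needs no such structure.

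\begin{remark}
\label{limits}
The results have the following limitations. The links must be independent, whereas \cite{KM} allows an arbitrary law on matchings. Payloads are real numbers, as in \cite{KM}. The protocol uses tables computed offline from the $p_{uv}$, of size $\exp(O(\ln^{3/2}\nu))$. The subpolynomial factor in \eqref{dur} is large for moderate $N$. The theorems identify what is achievable, and we do not propose the BGKF as a practical algorithm.
\end{remark}

\section{The auxiliary process: branching formulation}
\label{aux}

This section describes one stage in idealized form. Fix a nonempty set $A\subseteq V$ of terminals and a node $o\in V$. Define
\begin{gather*}
\Lambda=\lceil10\ln\nu\rceil,\qquad n=1+\Big\lceil\sqrt{\ln\nu/\ln\ln\nu}\,\Big\rceil,\\
\theta_d=\big((n+1)\Lambda\big)^{n-d}\quad(0\le d\le n),\qquad \theta=\theta_0,\qquad K=8\theta,\\
L=\Big\lceil(8\nu)^{1/(n-1)}\big((n+1)\Lambda\big)^2\Big\rceil,\qquad H=LT,\qquad B=\lceil e\Lambda(n+1)K\rceil .
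\end{gather*}
Here $n$ is the largest label depth, $K$ is the load that triggers a collection, $H$ is the number of steps, and $B$ is the number of particles a node can send in one step. Each of $\Lambda,n,\theta,K,L,B$ is at most $\exp(O(\sqrt{\ln\nu\ln\ln\nu}))$. Since $2(n-1)\ge n$, we also have
\begin{equation}
\label{Lcond}
L^{n-1}\ge 8NT\theta .
\end{equation}

\subsection{Construction}
\label{constr}

The \emph{labels} form a rooted forest. The roots are the terminals $a\in A$, and have depth $0$. A child of a label $\sigma$ has the form $\sigma'=(\sigma,u,v,s)$, and we put $p(\sigma')=p_{uv}$. We call $s$ the \emph{creation step} of $\sigma'$. In this section and the following ones, $\tau\succeq\sigma$ for labels means that $\tau$ is $\sigma$ or a descendant of $\sigma$. For such $\tau$, let $\pi(\tau|\sigma)$ be the product of $p(\cdot)$ along the path from $\sigma$ to $\tau$, with $\sigma$ excluded. Let $\pi(\tau)$ be this product taken from the root.

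The construction is deterministic. It maintains, for each label $\tau$, a set $U(\tau)\subseteq V$ of nodes that \emph{hold} $\tau$, and a counter $k(\tau)$. From their current values we define
\begin{equation}
\label{muc}
\mu(\sigma,v)=\sum_{\tau\succeq\sigma}\pi(\tau|\sigma)\,\mathbb I\{v\in U(\tau)\},
\qquad
c(\sigma)=\sum_{\tau\succeq\sigma}\pi(\tau|\sigma)\,k(\tau).
\end{equation}
We call $c(\sigma)$ the \emph{credit} of $\sigma$, and $\sum_{a\in A}\mu(a,v)$ the \emph{load} of $v$. To \emph{collect at $v$} means to do the following.
\begin{itemize}
\item For every $\tau$ with $v\in U(\tau)$, increase $k(\tau)$ by one and remove $v$ from $U(\tau)$.
\item Then, for every $\sigma$ with $c(\sigma)\ge1$, set $U(\tau)=\emptyset$ for all $\tau\succeq\sigma$. Such a $\sigma$ is \emph{retired}.
\end{itemize}
In particular, a label whose counter has been increased is retired.

Initially only the roots exist, with $U(a)=\{a\}$ and $k(a)=0$. Each step $s=1,\dots,H$ has three phases.
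\begin{enumerate}
\item \emph{Branching.} For each label $\sigma$ of depth less than $n$ that exists at the start of the step, each $u\in U(\sigma)$, and each $v\ne u$, create the child $(\sigma,u,v,s)$. Its set is $\{v\}$ and its counter is $0$.
\item \emph{Promotion.} Take $d=n-1,n-2,\dots,0$ in this order. For each $\sigma$ of depth $d$ and each $v$ with $\mu(\sigma,v)\ge\theta_d$, remove $v$ from the sets of all strict descendants of $\sigma$, and put $v$ in $U(\sigma)$. We say that $\sigma$ is \emph{promoted at $v$}.
\item \emph{Collection.} Take $v=1,\dots,N$ in this order, and collect at $v$ if its current load is at least $K$.
\end{enumerate}
After step $H$, collect at $o$ regardless of its load. Let $A'$ be the set of nodes at which a collection took place. Note that $o\in A'$.

We now add randomness. Give each non-root label $\tau$ an independent Bernoulli variable $X_\tau$ of mean $p(\tau)$. A label is \emph{born} if the variables of all non-root labels on its ancestral line, itself included, equal one. Roots are always born. The \emph{auxiliary process} places a particle with label $\tau$ at each node of $U(\tau)$, for every born $\tau$.

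Thus $\mu(\sigma,v)$ is the expected number of particles at $v$ in the family of $\sigma$, given that $\sigma$ is born. The total number of collected particles of terminal $a$ is
\begin{equation}
\label{Y}
Y_a=\sum_{\tau\succeq a}k(\tau)\,\mathbb I\{\tau\text{ is born}\},\qquad \E Y_a=c(a),
\end{equation}
where $k$ and $c$ take their final values.

\subsection{Properties of the construction}

\begin{lemma}
\label{det}
\begin{itemize}
\item[{[i]}] In each step, once promotion has treated depth $d$, every $\sigma$ of depth $d$ satisfies $\mu(\sigma,v)\le\theta_d$ for all $v$ until the step ends. For $d=n$ the bound always holds.
\item[{[ii]}] At the end of each step, every load is less than $K$.
\item[{[iii]}] At all times, $c(\sigma)\le2\theta$ for every $\sigma$.
\item[{[iv]}] $|A'|\le|A|/4+1$.
\end{itemize}
\end{lemma}

\begin{pf}
A label of depth $n$ has no descendants, so $\mu\le1=\theta_n$. When a label of depth $d<n$ has been treated, either $\mu(\sigma,v)<\theta_d$ or $\mu(\sigma,v)=1$. Promotions at smaller depths, and collections, only remove nodes from the sets in the subtree of $\sigma$. This proves [i].

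Loads cannot increase during the collection phase, and a collection at $v$ makes its load zero. This proves [ii].

Once $\sigma$ is retired, all sets in its subtree stay empty, since branching and promotion both require a nonempty set there. So $c(\sigma)$ can increase only while it is below one. A collection at $v$ increases it by $\mu(\sigma,v)\le\theta$. Hence $c(\sigma)\le1+\theta$, which gives [iii].

Every collection except the final one increases $\sum_{a\in A}c(a)$ by at least $K=8\theta$. By [iii] this sum never exceeds $2\theta|A|$, and [iv] follows.
\end{pf}

\section{Analysis of the auxiliary process}
\label{prop}

We must show that every terminal earns a constant amount of credit, and that the network can carry out the auxiliary process. The next lemma, proved in the Appendix, controls the fluctuations.

\begin{lemma}
\label{mom}
Consider a finite forest of labels of depth at most $n$, with independent birth variables as above. Let $f\ge0$ be deterministic, and put $Y=\sum_\tau f(\tau)\,\mathbb I\{\tau\text{ is born}\}$. Suppose that $\E Y\le b$ and that $\sum_{\tau\succeq\sigma}\pi(\tau|\sigma)f(\tau)\le b$ for every $\sigma$. Then
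\begin{equation}
\label{mom1}
\E Y^j\le j!\,\big((n+1)b\big)^j\qquad\text{for all integers }j\ge1 .
\end{equation}
If the forest is a single tree, then also
\begin{equation}
\label{mom2}
\Prb(Y>0)\ge\frac{\E Y}{(n+1)b}.
\end{equation}
\end{lemma}

The following lemma is the only point in the analysis of a stage where the spreading time enters. It says that the depth limit $n$ does almost no harm, although a rumor may need far more than $n$ hops.

\begin{lemma}
\label{credit}
Every $a\in A$ has final credit $c(a)\ge1/4$.
\end{lemma}

\begin{pf}
Split the $H$ steps into $T$ consecutive blocks of length $L$. Independently of everything else, choose one step $s_i$ uniformly from block $i$, for $i=1,\dots,T$. Call a label \emph{marked} if all creation steps on its ancestral line lie in $\{s_1,\dots,s_T\}$. Consider two events concerning the tree of $a$:
\begin{itemize}
\item[$E_1$:] some born label is eventually retired;
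\item[$E_2$:] some born and marked label of depth $n$ is held by a node after the promotion phase of some step.
\end{itemize}

\emph{Bound on $E_1$.} Let $\mathcal M$ be the set of retired labels in the tree of $a$ that have no retired strict ancestor. On $E_1$, some member of $\mathcal M$ is born. The members of $\mathcal M$ have disjoint subtrees and credit at least one. Therefore
\begin{equation}
\label{E1}
\Prb(E_1)\le\sum_{\sigma\in\mathcal M}\pi(\sigma)\le\sum_{\sigma\in\mathcal M}\pi(\sigma)c(\sigma)\le c(a).
\end{equation}

\emph{Bound on $E_2$.} A label of depth $n$ involves $n$ distinct creation steps. So it is marked with probability at most $L^{-n}$, independently of whether it is born. By Lemma~\ref{det}[i], the expected number of particles of $a$ at a given node, after a given promotion phase, is at most $\theta$. Summing over nodes and steps and using \eqref{Lcond} gives
\begin{equation}
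\label{E2}
\Prb(E_2)\le L^{-n}HN\theta\le1/8 .
\end{equation}

\emph{An embedded rumor.} We maintain a set $I$ of informed nodes. Each $u\in I$ has a representative $\sigma_u$, which is a born and marked label with $u\in U(\sigma_u)$. Initially $I=\{a\}$ and $\sigma_a=a$.

In the branching phase of step $s_i$, add to $I$ every $v\notin I$ for which $X_{(\sigma_u,u,v,s_i)}=1$ for some previously informed $u$. Take one such child as $\sigma_v$. In other steps add no nodes. Whenever a promotion removes $u$ from $U(\sigma_u)$, replace $\sigma_u$ by the promoted ancestor, which is also born and marked.

Stop this procedure in either of two cases. The first is that a representative has depth $n$ after a promotion phase; then $E_2$ occurs. The second is that a collection, including the final one, removes some $u$ from $U(\sigma_u)$. Then $\sigma_u$ or one of its ancestors is retired, so $E_1$ occurs.

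Until the procedure stops, all children needed at step $s_i$ exist. Their variables are independent of each other and of the past, and they have means $p_{uv}$. Hence $I$ evolves at the steps $s_1,\dots,s_T$ exactly as a rumor started at $a$. If the procedure stops, continue the rumor with fresh variables. By the definition of $T$, this rumor reaches $o$ with probability at least $1/2$. When it does, either the procedure has already stopped, or it stops at the final collection at $o$. Thus
\[
\Prb(E_1)+\Prb(E_2)\ge1/2 .
\]
Together with \eqref{E1} and \eqref{E2}, this gives $c(a)\ge3/8$.
\end{pf}

In the auxiliary process, promotion places a particle at $v$ by decree. In the network, some packet must actually bring the payload there. The next lemma shows that it almost always does.

\begin{lemma}
\label{real}
There is a network protocol, called a \emph{run}, which lasts $2BH$ slots and sends one payload and one label per packet. It can be coupled with the auxiliary process so that the two collect the same particles at the same nodes, except with probability at most $3N^4H^2\theta e^{-\Lambda}$.
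\end{lemma}

\begin{pf}
A particle is stored as a label together with the value of its terminal. Each step occupies $2B$ slots. A node lists the particles it has at the start of the step and discards any beyond the first $B$. It broadcasts the $j$th particle, with its own name, in slots $2j-1$ and $2j$ of the step. Node $v$ listens to $u$ in the odd slots if $u<v$, and in the even slots if $u>v$. On hearing $\sigma$ from $u$ in step $s$, it stores the child $(\sigma,u,v,s)$, provided $\sigma$ has depth less than $n$.

Node $v$ then applies the promotions at $v$ in their order. For a promotion of $\sigma$, it replaces all stored particles from the subtree of $\sigma$, if there are any, by one particle labeled $\sigma$. Finally, whenever the collection phase or the final collection removes $v$ from a set $U(\tau)$, node $v$ discards its particle $\tau$, if it has one. It records this particle as collected if the removal increased $k(\tau)$. All these rules are read from the deterministic construction.

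Different children correspond to different pairs of a slot and an unordered link. The assignment of slots depends only on earlier steps. By C.1, the relevant link states can therefore serve as the variables $X_\tau$. By induction over steps and phases, the run agrees with the auxiliary process unless one of the following occurs in the auxiliary process:
\begin{itemize}
\item[(a)] some node has more than $B$ particles at the end of a step;
\item[(b)] a born label $\sigma$ is promoted at a node $v$, although just before the promotion $v$ holds no born label from the subtree of $\sigma$.
\end{itemize}

For (a), fix a node and a step, and let $Y$ count the particles at that node. By Lemma~\ref{det}[i] and [ii], Lemma~\ref{mom} applies to the whole forest with $b=K$. Markov's inequality with $j=\Lambda$ gives
\[
\Prb(Y>B)\le\Big(\frac{\Lambda(n+1)K}{B}\Big)^{\Lambda}\le e^{-\Lambda}.
\]
So (a) has probability at most $NHe^{-\Lambda}$.

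For (b), fix a promotion of a label $\sigma$ of depth $d$ at $v$, and use the sets $U$ as they are just before it. We may assume $v\notin U(\sigma)$. Then
\[
\sum_{\sigma'}p(\sigma')\,\mu(\sigma',v)=\mu(\sigma,v)\ge\theta_d ,
\]
where $\sigma'$ runs over the children of $\sigma$. All deeper labels have already been treated. So every strict descendant $\tau$ of $\sigma$ has $\mu(\tau,v)\le\theta_{d+1}$. By \eqref{mom2}, given that $\sigma'$ is born, its subtree has a particle at $v$ with probability at least $\mu(\sigma',v)/((n+1)\theta_{d+1})$. Given that $\sigma$ is born, the subtrees of its children are independent. The conditional probability that none has a particle at $v$ is therefore at most
\[
\exp\Big(-\frac{\theta_d}{(n+1)\theta_{d+1}}\Big)=e^{-\Lambda}.
\]
In each step, the expected number of newly born labels of a terminal $a$ is at most $\sum_u\mu(a,u)\sum_vp_{uv}\le N^2\theta$. So the expected number of born labels in the whole forest is at most $2N^3H\theta$. Each label is promoted at most $NH$ times. Hence (b) has probability at most $2N^4H^2\theta e^{-\Lambda}$.
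\end{pf}

\section{Proofs of main results}
\label{proofs}

\subsection{Proof of Theorem~\ref{thm1}}

Put $A_0=V$. As long as $|A_i|\ge2$, let $A_{i+1}$ be the set $A'$ that Section~\ref{constr} produces from $A=A_i$. These sets are deterministic. By Lemma~\ref{det}[iv], $|A_{i+1}|\le|A_i|/2$; this includes the cases $|A_i|\in\{2,3\}$, where $A_{i+1}=\{o\}$. So we reach $\{o\}$ after $S\le\log_2N$ stages. Define
\[
\eta=\frac{\varepsilon}{2S},\qquad b=8(n+1)\theta,\qquad r=\Big\lceil\frac{6b^2\Lambda}{\eta^2}\Big\rceil .
\]

\emph{The protocol.} At the start of stage $i$, each $a\in A_i$ has a value $\xi^{(i)}_a$, with $\xi^{(0)}_u=\xi_u$. The stage consists of $r$ successive runs. Let $Y_{av}$ be the total number of particles of $a$ that node $v$ collects in these runs. Each $v\in A_{i+1}$ sets
\begin{equation}
\label{update}
\xi^{(i+1)}_v=\sum_{a\in A_i}\frac{Y_{av}}{r\,c(a)}\,\xi^{(i)}_a .
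\end{equation}
After the last stage, the value at $o$ is flooded for $T\Lambda$ slots. Each node that receives it outputs it.

In every outcome, the output has the form $\sum_uZ_u\xi_u$. The weight $Z_u$ is an entry of the product of the $S$ nonnegative matrices in \eqref{update}. It depends only on the link states.

\emph{Accuracy.} Consider the variable $Y_a$ of \eqref{Y} in one auxiliary process. By Lemma~\ref{det}[iii], Lemma~\ref{mom} applies to it with the bound $2\theta$. With Lemma~\ref{credit}, this gives
\[
\E\Big[\frac{Y_a}{c(a)}\Big]=1,\qquad \E\Big[\Big(\frac{Y_a}{c(a)}\Big)^j\Big]\le j!\,b^j .
\]
Different runs use disjoint slots, so we may couple them with independent auxiliary processes. By \eqref{bern}, the average of $Y_a/c(a)$ over the $r$ auxiliary processes of a stage lies in $[1-\eta,1+\eta]$, except with probability $2e^{-\Lambda}$.

Suppose that this holds for all terminals in all stages, and that all couplings of Lemma~\ref{real} succeed. Then each matrix in \eqref{update} has all its column sums in $[1-\eta,1+\eta]$. Since the matrices are nonnegative,
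\[
1-\varepsilon\le(1-\eta)^S\le Z_u\le(1+\eta)^S\le1+\varepsilon\qquad\text{for every }u .
\]
The final flood misses a given node with probability at most $2^{-\Lambda}$. The total probability of failure is thus at most
\[
3SrN^4H^2\theta e^{-\Lambda}+2SNe^{-\Lambda}+N2^{-\Lambda}.
\]
Now $N^4T^2\le\nu^4$ and $r\le\nu^{2+o(1)}$, while $S,L,\theta\le\nu^{o(1)}$. For $\nu_0$ large enough, the failure probability is therefore at most $\nu^{8}e^{-\Lambda}+\nu2^{-\Lambda}\le1/\nu\le\delta$.

\emph{Cost.} The duration is $2SrBLT+T\Lambda$, which satisfies \eqref{dur}. A label consists of a root and at most $n$ triples $(u,v,s)$. So a header has $O(n\ln(NH))=O(\ln^{3/2}\nu)$ bits. There are at most $N(1+N^2H)^n$ labels, which gives the table size stated in Remark~\ref{limits}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm2}}

Condition on the link process. Suppose that a sensor accepts the output of the execution started at $t_0$, and let $Z_u$ be the weights of that execution. Then $\widetilde J=\sum_uZ_uJ_u$. By \eqref{local}, \eqref{fuse} and the identity $G^j=\sum_ig_i(j)G^i$,
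\[
\check{\mathbf x}_{t_0}=\sum_{j=0}^{t_0-1}G^j\,\Gamma\,J\widetilde J^{+}\sum_uZ_u\mathbf z^u_{t_0-1-j}.
\]
By \eqref{accept}, $\widetilde J$ and $J$ have the same range, so $J\widetilde J^{+}\widetilde J=J$. It follows that, for $t<t_0$,
\[
J\widetilde J^{+}\sum_uZ_u\mathbf z^u_t=J\mathbf x_t+\boldsymbol\zeta_t ,
\]
where $\boldsymbol\zeta_t$ is white and independent of the signal. The errors in the weights have thus disappeared from the signal term. This is why instability of $\F$ does no harm. With $\overline Z=\max_uZ_u$,
\[
\mathrm{Cov}(\boldsymbol\zeta_t)=J\widetilde J^{+}\Big(\sum_uZ_u^2J_u\Big)\widetilde J^{+}J\preceq\overline Z\,J\widetilde J^{+}J\preceq\kappa J,
\qquad \kappa=\max\Big\{1,\frac{\overline Z}{1-\varepsilon/3}\Big\}.
\]

So $\check{\mathbf x}_{t_0}$ is the output at time $t_0$ of the steady-state centralized filter, started at zero and driven by $J\mathbf x_t+\boldsymbol\zeta_t$. The error of that filter obeys $\mathbf e_{t+1}=G\mathbf e_t+\mathbf w_t-\Gamma\boldsymbol\zeta_t$. By \eqref{lyap}, its covariance at time $t_0$ is at most $\kappa\overline P+G^{t_0}P_0(G^{t_0})^\top$. Predicting $d=t-t_0$ slots ahead and using \eqref{bench} gives
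\begin{equation}
\label{final}
\widehat P^v_t\preceq\kappa\,\overline P_d+\F^dG^{t_0}P_0\,(\F^dG^{t_0})^\top .
\end{equation}
This also holds before the first acceptance, with $t_0=0$ and $\kappa=1$.

\emph{Part [i].} The last execution completed by time $t\ge D$ started at some $t_0>t-2D$. With probability at least $1-\delta$, all nodes receive its output and all its weights are within $\varepsilon/3$ of one. Then \eqref{accept} holds, and
\[
\kappa\le\frac{1+\varepsilon/3}{1-\varepsilon/3}\le1+\varepsilon .
\]
In \eqref{final} we then have $d<2D$, and the last term tends to zero because $G$ is stable.

\emph{Part [ii].} An execution has only finitely many link patterns, so $\kappa$ is bounded by a deterministic constant. The powers of $G$ are bounded too. Hence \eqref{final} bounds $\|\widehat P^v_t\|$ by a deterministic function of $d$. If $d\ge(j+1)D$, then $v$ has accepted none of the last $j$ completed executions. These are independent, so this has probability at most $\delta^j$, uniformly in $t$.

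\emph{Part [iii].} By the minimality of $T$, there are nodes $u$ and $v$ such that a rumor from $u$ fails to reach $v$ within $T-1$ slots with probability greater than $1/2$. Apply this to the slots $t-T+1,\dots,t-1$. On that event, no measurement of $u$ taken after slot $t-T$ can influence $\widehat{\mathbf x}^v_t$. The other nodes observe nothing about the signal. So $\widehat P^v_t$ dominates the conditional covariance of $\mathbf x_t$ given $\mathbf y^u_0,\dots,\mathbf y^u_{t-T}$. By the convergence of the Riccati recursion, this covariance tends to $\overline P_{T-1}$. \hfill$\blacksquare$

\section{Concluding remarks}
\label{concl}

In a gossip network with independent links, short messages suffice for every sensor to match the centralized Kalman filter, with a delay that exceeds the rumor spreading time by only a subpolynomial factor. The spreading time is also a lower bound. The mixing quantities that appear in the analysis of token passing and consensus are therefore limits of those algorithms, and not of the network. Theorem~\ref{thm1} makes no reference to the plant, so it applies to any inference task that adds independent statistics across a network.

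Three questions remain. The first is whether the factor in \eqref{dur} can be made polylogarithmic. In our proof it comes from a tradeoff: deep labels require large promotion thresholds, while shallow labels require a large time dilation $L$. The second is whether the result extends to links that are strongly correlated within a slot. The third is whether it can be achieved without knowledge of the link probabilities.

\appendices
\section{Proof of Lemma~\ref{mom}}

Fix labels $\tau_1,\dots,\tau_j$ that can be born simultaneously, and condition on the event that they are all born. Let $\mathcal A$ be the set consisting of these labels and their ancestors. Then $|\mathcal A|\le j(n+1)$.

Let $\tau$ be any label. If its ancestral line meets $\mathcal A$, let $\sigma$ be the deepest label of $\mathcal A$ on that line. Then $\tau$ is born with conditional probability $\pi(\tau|\sigma)$. If the line does not meet $\mathcal A$, the conditional probability is $\pi(\tau)$. Hence
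\begin{align*}
\E\big[Y\,\big|\,\tau_1,\dots,\tau_j\text{ are born}\big]
&\le\E Y+\sum_{\sigma\in\mathcal A}\ \sum_{\tau\succeq\sigma}\pi(\tau|\sigma)f(\tau)\\
&\le(j+1)(n+1)b .
\end{align*}
Expanding $Y^j$ as a sum over $j$-tuples of labels gives $\E Y^{j+1}\le(j+1)(n+1)b\;\E Y^j$. Now \eqref{mom1} follows by induction.

In a single tree every ancestral line meets $\mathcal A$, so the term $\E Y$ is absent from the bound. Taking $j=1$ gives $\E Y^2\le(n+1)b\,\E Y$. If $\E Y=0$, then \eqref{mom2} is trivial. Otherwise the Cauchy--Schwarz inequality gives
\[
\Prb(Y>0)\ge\frac{(\E Y)^2}{\E Y^2}\ge\frac{\E Y}{(n+1)b}. 
\]
\hfill$\blacksquare$

\end{document}
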